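\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=0.9in]{geometry}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{On the square energies of outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $G$, let $s^+(G)$ and $s^-(G)$ denote the sums of the squares of the positive and of the negative adjacency eigenvalues of $G$. In 2025, Akbari, Kumar, Mohar, Pragada and Zhang conjectured that $s^+(G)\ge 2n$ for every maximal outerplanar graph $G$ on $n\ge 8$ vertices. In this paper, we prove this conjecture. For $n$ sufficiently large, we also solve the corresponding extremal problems. The fan graph $K_1\vee P_{n-1}$ is the unique maximal outerplanar graph on $n$ vertices with minimum $s^+$, and the unique outerplanar graph on $n$ vertices with maximum $s^-$. The extreme values are $2n+2\sqrt n-5+o(1)$ and $2n-2\sqrt n-1+o(1)$. Our main tool bounds the change in $s^+-s^-$ under the deletion of a vertex in terms of the closed walks of length at most four at that vertex.
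\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with $n$ vertices and $m$ edges, and let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of its adjacency matrix $A$. The \textit{positive} and \textit{negative square energies} of $G$ are
\[
s^+(G)=\sum_{\lambda_i>0}\lambda_i^2\qquad\text{and}\qquad s^-(G)=\sum_{\lambda_i<0}\lambda_i^2 .
\]
Their sum is $\tr A^2=2m$, and both are equal to $m$ when $G$ is bipartite.

Square energies were introduced by Wocjan and Elphick~\cite{WE} in connection with graph colouring. Ando and Lin~\cite{AL} proved their conjecture that $\min\{s^+,s^-\}\ge 2m/\chi$, where $\chi$ is the chromatic number. Much of the later work~\cite{Abiad, AKMP, EL, Zhang} was directed at the conjecture of Elphick, Farber, Goldberg and Wocjan~\cite{EFGW} that $\min\{s^+,s^-\}\ge n-1$ for connected graphs. This was recently proved by Liu, Tang and Zhang~\cite{LTZ}, and the cases of equality were determined by Hu, Liu and Wang~\cite{HLW}. Sharper results are known for unicyclic graphs~\cite{NZ} and for $2$-connected graphs~\cite{AHL}.

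For planar and outerplanar graphs, the extreme eigenvalues are well understood. A graph is \textit{outerplanar} if it has a plane drawing with every vertex on the outer face. Tait and Tobin~\cite{TT} showed that the \textit{fan graph} $K_1\vee P_{n-1}$ has the largest spectral radius among outerplanar graphs of large order, and Lin and Ning~\cite{LN} settled this problem for all $n$. The maximum spread of large planar and outerplanar graphs~\cite{LLLW} and the minimum spectral radius of maximal outerplanar graphs~\cite{O} are also known.

Less is known about the square energies of these graphs, which depend on the whole spectrum. Elphick and Linz~\cite[Question 3]{EL} asked whether every maximal planar graph satisfies $s^+\ge s^-$. Akbari, Kumar, Mohar, Pragada and Zhang then made the following pair of conjectures.

\begin{conjecture}[{\cite[Section 9]{AKMPZ}}]\label{conj:AKMPZ}
\leavevmode
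\begin{enumerate}
\item[(i)] Every maximal planar graph $G$ on $n\ge 10$ vertices satisfies $s^+(G)\ge 3n$.
\item[(ii)] Every maximal outerplanar graph $G$ on $n\ge 8$ vertices satisfies $s^+(G)\ge 2n$.
\end{enumerate}
\end{conjecture}

In this paper, we settle the outerplanar case. The results of~\cite{LTZ, AHL} give $s^+\ge n$ for a maximal outerplanar graph. The best earlier bound that we know of is $s^+\ge (4n-6)/3$, which follows from the theorem of Ando and Lin.

\begin{theorem}\label{thm:t1}
Every maximal outerplanar graph $G$ on $n\ge 8$ vertices satisfies $s^+(G)>2n$.
\end{theorem}

For large $n$ we further determine the extremal graph. A maximal outerplanar graph has $s^++s^-=4n-6$, so minimizing $s^+$ is the same as maximizing $s^-$. We solve the second problem over all outerplanar graphs.

\begin{theorem}\label{thm:t2}
For $n$ sufficiently large, the fan graph is the unique outerplanar graph on $n$ vertices with maximum $s^-$, and
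\[
s^-(K_1\vee P_{n-1})=2n-2\sqrt n-1+O\left(\frac1{\sqrt n}\right).
\]
Moreover, every other outerplanar graph $G$ on $n$ vertices has $s^-(G)<s^-(K_1\vee P_{n-1})-\frac1{50}$.
\end{theorem}

\begin{corollary}\label{cor:c1}
For $n$ sufficiently large, the fan graph is the unique maximal outerplanar graph on $n$ vertices with minimum $s^+$. The minimum is $2n+2\sqrt n-5+O(1/\sqrt n)$.
\end{corollary}

\begin{remark}
The bound $n\ge 8$ in Theorem~\ref{thm:t1} is best possible, since $s^+(K_1\vee P_6)\approx 13.84$. Corollary~\ref{cor:c1} fails for $n=6$. The hexagon with an inscribed triangle has $s^+=9+\sqrt5\approx 11.24$, while $s^+(K_1\vee P_5)\approx 11.40$.
\end{remark}

Both theorems rest on a slightly stronger form (Lemma~\ref{lem:main}) of the following inequality. In particular, it shows that $s^+>s^-$ for every maximal outerplanar graph on at least three vertices.

\begin{theorem}\label{thm:t3}
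Let $G$ be an outerplanar graph with $n\ge 3$ vertices, $2n-3-r$ edges, $T$ triangles and maximum degree $\Delta\ge1$. Then
\[
s^+(G)-s^-(G)\ \ge\ 1-\frac{3r}{2}+\min\left\{\frac1{20},\frac{3}{\sqrt\Delta}\right\}T .
\]
\end{theorem}

The difficulty in Conjecture~\ref{conj:AKMPZ} is that it is asymptotically tight, as was observed in~\cite{AKMPZ}. In the fan graph, about half of $s^+$ comes from the largest eigenvalue and the other half comes from the path. A proof therefore cannot lose a constant factor on either part. We work with $s^+-s^-$, which vanishes on bipartite graphs, and delete vertices until no odd cycle remains. Each vertex is deleted by lowering the weight of its edges continuously to zero.

Vertex deletion was used for square energies by Zhang~\cite{Zhang}. Akbari, Hu and Liu~\cite{AHL} combined it with the spectral moments at a vertex and a polynomial minorant of $\max\{\lambda,0\}^2$, and we use these two ingredients as well. Those papers show that a suitable vertex contributes at least $1$ or $2$ to $s^+$. Here we need the contribution of a vertex of degree $d$ to be about $d$, together with the next term.

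Section 2 contains our notation and two deletion lemmas, which hold for all graphs. We prove Theorem~\ref{thm:t3} in Section 3, Theorem~\ref{thm:t1} in Section 4 and Theorem~\ref{thm:t2} in Section 5. Section 6 discusses Conjecture~\ref{conj:AKMPZ}(i), which remains open.

\section{Notation and lemmas}

For a vertex $v$ of a graph $G$, we write $N(v)$ for its neighborhood, $N[v]=N(v)\cup\{v\}$, and $d_v=|N(v)|$. Let $T(G)$ be the number of triangles in $G$, let $t_v$ be the number of triangles containing $v$, and let
\[
w_v=\sum_{x\ne v}|N(x)\cap N(v)|^2 .
\]
The numbers of closed walks of length $2$, $3$ and $4$ at $v$ are $d_v$, $2t_v$ and $d_v^2+w_v$. We write $x_+=\max\{x,0\}$, and $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise. The \emph{excess} of a graph $G$ with $m$ edges is
\[
\eps(G)=s^+(G)-m=m-s^-(G)=\frac12\sum_{i=1}^n\lambda_i|\lambda_i| .
\]
It is additive over components and is zero for bipartite graphs.

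We use the following standard facts about an outerplanar graph. Any two vertices have at most two common neighbors, and every neighborhood induces a disjoint union of paths. Every subgraph has a vertex of degree at most $2$, so the edges can be oriented with all out-degrees at most $2$. An outerplanar graph on $n\ge3$ vertices is a spanning subgraph of a maximal outerplanar graph, which is a triangulated $n$-gon. A triangulated $n$-gon has $2n-3$ edges, $n-2$ triangles and no longer induced cycles, and each of its neighborhoods induces a path.

For real $\lambda$ and $y\ge0$ we have $\lambda_+^2\ge 2\lambda y-y^2$. This is the scalar case of the variational formula for square energies in~\cite{Zhang}. Taking $y=c(\lambda+k)^2$ gives
\begin{equation}\label{eq:quartic}
\lambda_+^2\ \ge\ 2c\lambda(\lambda+k)^2-c^2(\lambda+k)^4\qquad\text{for all real }\lambda,k\text{ and all }c\ge0 .
\end{equation}

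Our first lemma is the main tool of the paper. For $q\ge 3$, define
\[
\alpha(q)=\frac2q\left(\sqrt q-\frac23\right)\qquad\text{and}\qquad\beta(q)=\frac{\ln q}{8q}.
\]
Note that $\beta$ is decreasing on this range.

\begin{lemma}\label{lem:delete}
Let $v$ be a vertex of a graph $G$, and let $q\ge\max\{d_v,3\}$. Then
\[
\eps(G)-\eps(G-v)\ \ge\ \alpha(q)\,t_v-\beta(q)\,w_v-\frac14-\frac{q-d_v}{8}.
\]
\end{lemma}

\begin{proof}
For $0\le z\le\sqrt q$, let $A(z)$ be obtained from $A$ by multiplying the row and the column of $v$ by $z/\sqrt q$. Let $f(\lambda)=\lambda|\lambda|$ and $F(z)=\frac12\tr f(A(z))$. Then $F(0)=\eps(G-v)$ and $F(\sqrt q)=\eps(G)$.

The formula $\frac{d}{dz}\tr f(A(z))=\tr\big(f'(A(z))A'(z)\big)$ holds for polynomials. It extends to every continuously differentiable $f$ by uniform approximation of $f'$. Here $f'(\lambda)=2|\lambda|$. The matrix $zA'(z)$ agrees with $A(z)$ in the row and the column of $v$ and is zero elsewhere. Hence, for $z>0$,
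\[
F'(z)=\frac2z\,f(A(z))_{vv}.
\]
Put $\delta=d_v/q$, $\gamma=2t_v/q$ and $\mu=w_v/q$. By counting closed walks at $v$, the entries $(A(z)^j)_{vv}$ for $j=0,1,2,3,4$ are
\[
1,\qquad 0,\qquad z^2\delta,\qquad z^2\gamma,\qquad z^4\delta^2+z^2\mu .
\]
These are the moments of the probability measure on the spectrum of $A(z)$ that represents the $(v,v)$ entry. Since $f(\lambda)=2\lambda_+^2-\lambda^2$, integrating \eqref{eq:quartic} against this measure gives
\begin{equation}\label{eq:Fprime}
F'(z)\ \ge\ 8cz(\gamma+2k\delta)-4c^2z\left(z^2\delta^2+\mu+4k\gamma+6k^2\delta+\frac{k^4}{z^2}\right)-2z\delta ,
\end{equation}
where $c\ge0$ and $k$ may depend on $z$.

Let $\rho=\sqrt e$, so that $\rho<\sqrt q$. For $\rho\le z\le\sqrt q$, we take $c=1/(4z)$ and $k=z$. Then \eqref{eq:Fprime} becomes
\[
F'(z)\ge\gamma-\frac{\mu}{4z}-\frac{z(1-\delta)^2}{4},
\]
and so
\begin{equation}\label{eq:high}
F(\sqrt q)-F(\rho)\ \ge\ \gamma(\sqrt q-\rho)-\frac\mu8(\ln q-1)-\frac{(q-\rho^2)(1-\delta)^2}{8}.
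\end{equation}
For $z=\rho y$ with $0<y\le1$, we take $c=1/(4\rho)$ and $k=\rho\sqrt y$. Then \eqref{eq:Fprime} becomes
\[
F'(\rho y)\ \ge\ \gamma\big(2y-y^{3/2}\big)-\frac{\mu y}{4\rho}+\rho\left(\delta\Big(4y^{3/2}-\frac32y^2-2y\Big)-\frac{\delta^2y^3}{4}-\frac y4\right),
\]
and so
\begin{equation}\label{eq:low}
F(\rho)-F(0)\ \ge\ \frac{3\rho\gamma}{5}-\frac\mu8+\rho^2\left(\frac{\delta}{10}-\frac{\delta^2}{16}-\frac18\right).
\end{equation}
Since $0\le\delta\le1$, we have
\[
\frac{\delta}{10}-\frac{\delta^2}{16}-\frac18=-\frac7{80}-\frac{(1-\delta)^2}{16}+\frac{1-\delta}{40}\ \ge\ -\frac7{80}-\frac{(1-\delta)^2}{8}.
\]
Adding \eqref{eq:high} and \eqref{eq:low}, we get
\[
\eps(G)-\eps(G-v)\ \ge\ \gamma\left(\sqrt q-\frac{2\sqrt e}{5}\right)-\frac{\mu\ln q}{8}-\frac{7e}{80}-\frac{q(1-\delta)^2}{8}.
\]
The lemma follows, because $\frac{2\sqrt e}{5}<\frac23$, $\frac{7e}{80}<\frac14$ and $q(1-\delta)^2\le q-d_v$.
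\end{proof}

For Theorem~\ref{thm:t2} we need an estimate without the logarithm. Define $s^\pm(M)$ for a real symmetric matrix $M$ in the same way as for a graph, and let $M_W$ be the compression of $M$ to a subspace $W$. Then
\begin{equation}\label{eq:super}
s^\pm(M)\ge s^\pm(M_W)+s^\pm(M_{W^\perp}).
\end{equation}
This is the matrix form of the superadditivity of square energies~\cite{AKMP, Zhang}. To see it, recall that $\tr\phi(M)\ge\sum_i\phi(\mathbf x_i^TM\mathbf x_i)$ for every convex function $\phi$ and every orthonormal basis $(\mathbf x_i)$. Apply this with $\phi(\lambda)=(\pm\lambda)_+^2$ and with eigenbases of the two compressions.

\begin{lemma}\label{lem:hub}
Let $v$ be a vertex of degree $d\ge1$ in a graph $G$. Let $\gamma=2t_v/d$ and $\nu=w_v/d-\gamma^2$. Then
\[
\left|\,\eps(G)-\eps(G-v)-\gamma\sqrt{d+\frac{\gamma^2}4}+\frac{\gamma^2}{2}\,\right|\le 2\nu .
\]
\end{lemma}

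\begin{proof}
Let $\mathbf b$ be the characteristic vector of $N(v)$ divided by $\sqrt d$, and let $W$ be spanned by $\mathbf b$ and the coordinate vector of $v$. Then
\[
A_W=\begin{pmatrix}\gamma&\sqrt d\\ \sqrt d&0\end{pmatrix}\qquad\text{and}\qquad s^\pm(A_W)=d+\frac{\gamma^2}{2}\pm\gamma\sqrt{d+\frac{\gamma^2}4}.
\]
Let $B$ be the adjacency matrix of $G-v$. The matrix $C=A_{W^\perp}$ is also the compression of $B$ to $\mathbf b^\perp$. Since $\mathbf b^TB\mathbf b=\gamma\ge0$ and $\|B\mathbf b\|^2=w_v/d$, we have $\tr B^2=\gamma^2+2\nu+\tr C^2$. Thus the two numbers
\[
s^+(B)-\gamma^2-s^+(C)\qquad\text{and}\qquad s^-(B)-s^-(C)
\]
have sum $2\nu$. They are nonnegative by \eqref{eq:super}, so each is at most $2\nu$. Applying \eqref{eq:super} to $A$, we obtain
\begin{align*}
s^+(G)&\ge s^+(A_W)+s^+(G-v)-\gamma^2-2\nu,\\
s^-(G)&\ge s^-(A_W)+s^-(G-v)-2\nu .
\end{align*}
As $G$ has $d$ more edges than $G-v$, these are the required lower and upper bounds on $\eps(G)-\eps(G-v)$.
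\end{proof}

\begin{corollary}\label{cor:fan}
We have $\eps(K_1\vee P_{n-1})=2\sqrt n-2+O(1/\sqrt n)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:hub} to the vertex $v$ of degree $d=n-1$. Here $t_v=d-1$ and $w_v=4d-6$, so $\gamma=2-2/d$ and $\nu\le 2/d$. The path $P_{n-1}$ is bipartite and has excess zero.
\end{proof}

\section{Proof of Theorem \ref{thm:t3}}

The excess of an outerplanar graph can be negative, as it is for $C_5$, so the induction needs a correction term. For an outerplanar graph $H$, define
\[
P(H)=\frac12\sum_{u\in V(H)}(d_u-2)_+-T(H),\qquad R(H)=\sum_{C}\big(|C|-3\big),\qquad \Phi(H)=\frac{P(H)}2+\frac{R(H)}4,
\]
where $C$ runs over the induced cycles of $H$. For $Q\ge1$, let
\[
\tau(Q)=\min\left\{\frac1{40},\frac{3}{2\sqrt Q}\right\}.
\]
The aim of this section is to prove the following lemma.

\begin{lemma}\label{lem:main}
If $H$ is an outerplanar graph with maximum degree at most $Q$, then
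\[
\eps(H)+\Phi(H)\ge\tau(Q)\,T(H).
\]
\end{lemma}

Fix $Q$, write $\tau=\tau(Q)$, and put $\Psi(H)=\eps(H)+\Phi(H)-\tau T(H)$. This function is additive over components, and we must show that it is nonnegative. We first split the effect of deleting a vertex among its neighbors.

\begin{lemma}\label{lem:local}
Let $v$ be a vertex of an outerplanar graph $H$, and let $q\ge\max\{d_v,3\}$. Write $\alpha=\alpha(q)$ and $\beta=\beta(q)$. For $u\in N(v)$, let $a_u=|N(u)\cap N(v)|$ and
\[
\psi_u=\left\{\begin{array}{lll}
\frac14-\beta & \text{if } a_u=0,\ d_u\le2 &\text{(type A)},\\[3pt]
\frac12-\beta(d_u-1) & \text{if } a_u=0,\ d_u\ge3 &\text{(type B)},\\[3pt]
\frac12(\alpha-\tau)-\beta & \text{if } a_u=1,\ d_u=2 &\text{(type C)},\\[3pt]
\frac12(\alpha-\tau)+\frac14-\beta d_u & \text{if } a_u=1,\ d_u\ge3 &\text{(type D)},\\[3pt]
\alpha-\tau-\beta(d_u+3) & \text{if } a_u=2 &\text{(type E)}.
\end{array}\right.
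\]
Let $\ell_v$ be the number of induced cycles of length at least $5$ through $v$. Then
\[
\Psi(H)-\Psi(H-v)\ \ge\ \sum_{u\in N(v)}\psi_u-\frac34-\frac{q-d_v}{8}+\frac{\ell_v}{2}.
\]
\end{lemma}

\begin{proof}
Since $a_u\le 2$ and $d_u\ge a_u+1$, the five types cover all cases. In this proof, sums over $u$ run over $N(v)$. Clearly $t_v=\frac12\sum_ua_u$.

For $x\ne v$, let $c_x=|N(x)\cap N(v)|$. Since $c_x\le2$, we have $c_x^2=c_x+2[c_x=2]$. Also, $\sum_{x\ne v}c_x=\sum_u(d_u-1)$. Consider a vertex $x\notin N[v]$ with $N(x)\cap N(v)=\{u,u'\}$. If $u$ and $u'$ are not adjacent, then $vuxu'$ is an induced $4$-cycle. If they are adjacent, then both have degree at least $3$, and the edge $uu'$ determines $x$. Writing $f_v$ for the number of induced $4$-cycles through $v$, we conclude that
\begin{equation}\label{eq:w}
w_v\le 2f_v+\sum_u\Big(d_u-1+2[a_u=2]+a_u[d_u\ge3]\Big).
\end{equation}
Next,
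\begin{equation}\label{eq:P}
P(H)-P(H-v)=\frac{(d_v-2)_+}{2}+\frac12\sum_u[d_u\ge3]-t_v\ \ge\ -1+\frac12\sum_u\Big(1+[d_u\ge3]-a_u\Big).
\end{equation}
Finally, the induced cycles of $H-v$ are the induced cycles of $H$ that avoid $v$, so $R(H)-R(H-v)\ge f_v+2\ell_v$.

Now combine these three estimates with Lemma~\ref{lem:delete}. The coefficient of $f_v$ is $\frac14-2\beta>0$, and a neighbor $u$ contributes
\[
\frac{(\alpha-\tau)a_u}{2}-\beta\Big(d_u-1+2[a_u=2]+a_u[d_u\ge3]\Big)+\frac{1+[d_u\ge3]-a_u}{4}\ \ge\ \psi_u .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
If $H$ is an outerplanar graph with maximum degree at most $7$, then $\Psi(H)\ge0$.
\end{lemma}

\begin{proof}
For $3\le q\le7$ and $d_u\le q$, the last five columns of Table~\ref{tab:psi} give lower bounds on $\psi_u$. They use only $\tau\le\frac1{40}$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|ccccc}
$q$ & $\alpha-\tau\ge$ & $\beta\le$ & A & B & C & D & E\\ \hline
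3 & 0.685 & 0.0458 & 0.204 & 0.408 & 0.296 & 0.455 & 0.410\\
4 & 0.641 & 0.0434 & 0.206 & 0.369 & 0.277 & 0.396 & 0.337\\
5 & 0.602 & 0.0403 & 0.209 & 0.338 & 0.260 & 0.349 & 0.279\\
6 & 0.569 & 0.0374 & 0.212 & 0.313 & 0.247 & 0.310 & 0.232\\
7 & 0.540 & 0.0348 & 0.215 & 0.291 & 0.235 & 0.276 & 0.192
\end{tabular}
\caption{Lower bounds on $\psi_u$ for each type, when $d_u\le q$.}
\label{tab:psi}
\end{table}

We use induction on the number of vertices. If $H$ is bipartite, then $\Psi(H)=\Phi(H)\ge0$. Since $\Psi(K_3)=\frac12-\tau>0$, we may also assume that no component of $H$ is a triangle. In the remaining cases, we use Lemma~\ref{lem:local} to find a vertex $v$ with $\Psi(H)\ge\Psi(H-v)$. Let $\Delta$ be the maximum degree of $H$.

\medskip
\noindent\textit{\textbf{Case 1:}} $\Delta\ge4$. Take a vertex $v$ of degree $q=\Delta$. Then
\[
\Psi(H)-\Psi(H-v)\ge 4(0.192)-0.75>0 .
\]

\noindent\textit{\textbf{Case 2:}} $\Delta\le3$ and $H$ contains a triangle. Take a vertex $v$ of degree $3$ on this triangle, and $q=3$. At least two neighbors of $v$ are of type C, D or E. Hence
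\[
\Psi(H)-\Psi(H-v)\ge 2(0.296)+0.204-0.75>0 .
\]

\noindent\textit{\textbf{Case 3:}} $\Delta\le3$ and $H$ is triangle-free but not bipartite. Take a vertex $v$ on a shortest odd cycle, and $q=3$. Then $d_v\ge2$ and $\ell_v\ge1$, so
\[
\Psi(H)-\Psi(H-v)\ge 2(0.204)-0.75-0.125+0.5>0 .\qedhere
\]
\end{proof}

For a vertex of large degree, the bound in Lemma~\ref{lem:local} can be negative if many of its neighbors also have large degree. We handle this by averaging over all such vertices. For $q\ge8$, define
\[
\eta(q)=(q-7)\beta(q)=\left(1-\frac7q\right)\frac{\ln q}{8}\qquad\text{and}\qquad g(q)=1.37+2\eta(q).
\]
The function $\eta$ is increasing.

\begin{lemma}\label{lem:numerical}
Let $8\le q\le Q$. Then $g(q)/q\le0.185$. Moreover, each of the five expressions for $\psi_u$ in Lemma~\ref{lem:local}, with $d_u$ replaced by $7$, is at least $g(q)/q$.
\end{lemma}

\begin{proof}
We have $\beta\le\beta(8)<0.0325$. Hence $g(q)\le1.37+0.065(q-7)\le0.185q$. The expressions of types A and B are $\frac14-\beta$ and $\frac12-6\beta$, and both exceed $0.185$.

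Let $E=\alpha-\tau-10\beta$ be the expression of type E, so that
\[
qE-g(q)=2\sqrt q-\frac43-q\tau-\frac54\ln q-g(q).
\]
First suppose that $q\le1000$. Since $\tau\le\frac1{40}$, the right-hand side is at least
\[
h(q)=2\sqrt q-\frac43-\frac q{40}-\frac54\ln q-g(q),
\]
and $h(8)>0.08$. Since $(\ln q-1)/q\le e^{-2}<\frac17$, we have
\[
g'(q)=\frac1{4q}\left(1+\frac{7(\ln q-1)}{q}\right)\le\frac1{2q},\qquad\text{and so}\qquad h'(q)\ge\frac1{\sqrt q}-\frac1{40}-\frac7{4q}.
\]
The last expression is a concave function of $1/\sqrt q$ and is positive at $q=8$ and at $q=1000$. Hence $h>0$ on $[8,1000]$.

Now suppose that $q\ge1000$. Since $q\le Q$, we have $q\tau\le\frac32\sqrt q$. Together with $g(q)\le1.37+\frac14\ln q$, this gives
\[
qE-g(q)\ge\frac12\sqrt q-\frac32\ln q-2.71>0 .
\]

The expression of type C equals $\frac12E+4\beta$. Since $\ln q\ge 1.37+\frac14\ln q\ge g(q)$ for $q\ge8$, we have
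\[
q\left(\frac12E+4\beta\right)\ge\frac{g(q)+\ln q}{2}\ge g(q).
\]
The expression of type D exceeds that of type C by $\frac14-6\beta>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $q_v$ denote the degree of $v$ in the original graph $H$, and let $S=\{v\colon q_v\ge8\}$. By Lemma~\ref{lem:small}, it suffices to show that $\Psi(H)\ge\Psi(H-S)$.

Delete the vertices of $S$ one at a time, in non-increasing order of $q_v$. For $v\in S$, let $j_v$ be the number of neighbors of $v$ that are deleted before $v$, and let $S_v$ be the set of its neighbors in $S$ that are deleted after $v$. When $v$ is deleted it has degree $q_v-j_v$, and we apply Lemma~\ref{lem:local} to the current graph with $q=q_v$.

A neighbor $u\notin S$ has degree at most $7$, so $\psi_u\ge g(q_v)/q_v$ by Lemma~\ref{lem:numerical}. A neighbor $u\in S_v$ has degree at most $q_u\le q_v$, so
\[
\psi_u\ge \frac{g(q_v)}{q_v}-\beta(q_v)(q_u-7)\ge\frac{g(q_v)}{q_v}-\eta(q_u).
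\]
Using $g(q_v)/q_v\le 0.185$, we see that the deletion of $v$ decreases $\Psi$ by at least
\[
(q_v-j_v)\frac{g(q_v)}{q_v}-\frac34-\frac{j_v}{8}-\sum_{u\in S_v}\eta(q_u)\ \ge\ 0.62+2\eta(q_v)-0.31\,j_v-\sum_{u\in S_v}\eta(q_u).
\]
Put $p_v=0.31+\eta(q_v)$. Summing over $v\in S$ and using that $\eta$ is increasing, we get
\[
\Psi(H)-\Psi(H-S)\ \ge\ 2\sum_{v\in S}p_v-\sum_{uv\in E(H[S])}\min\{p_u,p_v\}.
\]
We finish with the charging argument of Chiba and Nishizeki~\cite{CN}. Orient $H[S]$ with all out-degrees at most $2$, and bound each minimum by the value at the tail of the edge. The right-hand side is then seen to be nonnegative.
\end{proof}

It remains to bound the correction term.

\begin{lemma}\label{lem:Phi}
Let $G$ be an outerplanar graph with $n\ge3$ vertices and $2n-3-r$ edges, and let $v\in V(G)$. Then
\[
\Phi(G)\le\frac{3r}4-\frac12,\qquad \Phi(G-v)\le\frac{3r}4,\qquad T(G)\ge n-2-2r,\qquad t_v\ge d_v-1-2r .
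\]
\end{lemma}

\begin{proof}
The graph $G$ is obtained from a maximal outerplanar graph $\widehat G$ by deleting $r$ edges. The graph $\widehat G$ has $n-2$ triangles, and at least $d_v-1$ of them contain $v$. Each edge lies in at most two triangles, which gives the last two inequalities.

We have $P(\widehat G)=(n-3)-(n-2)=-1$. Deleting an edge increases $P$ by at most $1$, because both ends of an edge that lies in two triangles have degree at least $3$. Hence $P(G)\le r-1$. The induced cycles of $G$ bound the inner faces of an outerplanar drawing. Triangulating these faces adds $R(G)$ edges and preserves outerplanarity, so $R(G)\le r$. This proves the first inequality.

Each term of the last sum in \eqref{eq:P} is nonnegative, so $P(G-v)\le P(G)+1$. Since $R(G-v)\le R(G)$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:t3}]
By Lemmas~\ref{lem:main} and~\ref{lem:Phi}, we have
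\[
s^+(G)-s^-(G)=2\eps(G)\ge2\tau(\Delta)T-2\Phi(G)\ge 2\tau(\Delta)T+1-\frac{3r}{2}.\qedhere
\]
\end{proof}

\section{Maximal outerplanar graphs: proof of Theorem \ref{thm:t1}}

Let $G$ be a maximal outerplanar graph on $n\ge8$ vertices. Since $G$ has $2n-3$ edges, we must show that $\eps(G)>3$. We first dispose of graphs with a vertex of large degree.

\begin{lemma}\label{lem:large}
If $G$ has maximum degree $q\ge13$, then $\eps(G)>3$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of degree $q$, so that $t_v=q-1$, and let $J=n-1-q$. There are $J$ vertices outside $N[v]$, and $G-v$ has $J$ triangles. Lemmas~\ref{lem:main} and~\ref{lem:Phi} give $\eps(G-v)\ge\tau(q)J$.

The path $G[N(v)]$ contributes $4q-6$ to $w_v$. If a vertex outside $N[v]$ has two neighbors in $N(v)$, then they form an edge of this path, and this edge determines the vertex. Hence
\[
w_v\le 4q-6+J+3(q-1)=7q-9+J .
\]
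Since $\beta(q)\le\beta(13)<\frac1{40}$ and $\beta(q)<\frac{3}{2\sqrt q}$, we have $\beta(q)\le\tau(q)$. Lemma~\ref{lem:delete} now gives
\[
\eps(G)\ \ge\ (q-1)\alpha(q)-(7q-9)\beta(q)-\frac14\ =\ 2\left(1-\frac1q\right)\left(\sqrt q-\frac23\right)-\left(7-\frac9q\right)\frac{\ln q}{8}-\frac14 .
\]
At $q=13$, the right-hand side exceeds $3.15$. It is increasing for $q\ge13$: the first product has derivative at least $(1-1/q)/\sqrt q>3/q$, and the second has derivative at most $(7+9q^{-1}\ln q)/(8q)<2/q$.
\end{proof}

For the remaining graphs, we apply \eqref{eq:quartic} to the whole spectrum. Let $M_j=\tr A^j$ and
\[
X=\sum_{v\in V(G)}(d_v-2)(d_v-3)=\sum_{v\in V(G)}d_v^2-14n+30 .
\]
The graph $G$ has exactly $n-3$ cycles of length $4$, one for each chord of the $n$-gon. Therefore,
\[
M_2=4n-6,\qquad M_3=6n-12,\qquad M_4=2\sum_v d_v^2-M_2+8(n-3)=32n-78+2X .
\]
Summing \eqref{eq:quartic} over the eigenvalues and optimizing $c$, we obtain, for every $k\ge0$,
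\begin{equation}\label{eq:moments}
s^+(G)\ \ge\ \frac{(M_3+2kM_2)^2}{M_4+4kM_3+6k^2M_2+k^4n}.
\end{equation}
There are $\binom{d_v-2}{2}$ pairs of triangles that meet exactly in the vertex $v$, and there are $n-3$ pairs of triangles that share an edge. Hence $X/2\le\binom{n-2}2-(n-3)$, that is,
\begin{equation}\label{eq:X}
X\le(n-3)(n-4).
\end{equation}

\subsection{\texorpdfstring{When $n\ge10$}{When n is at least 10}}

With $k=2$, inequality \eqref{eq:moments} reads $s^+(G)\ge(22n-36)^2/(192n-318+2X)$. Thus $s^+(G)>2n$ whenever
\begin{equation}\label{eq:goal}
X<25n-237+\frac{324}{n}.
\end{equation}
By \eqref{eq:X}, this holds if $(n-16)^2<7+324/n$, which is true for $10\le n\le17$.

Now let $n\ge18$. By Lemma~\ref{lem:large}, we may assume that all degrees are at most $12$. No two vertices of degree $2$ are consecutive on the $n$-gon, so there are at most $n/2$ of them. Hence
\[
X\le10\sum_v(d_v-3)_+\le10\left(4n-6-3n+\frac n2\right)=15n-60<25n-237,
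\]
and \eqref{eq:goal} holds again.

\subsection{\texorpdfstring{When $n=8$ or $n=9$}{When n is 8 or 9}}

We take $k=5/3$ in \eqref{eq:moments}. If $n=9$, then $X\le30$ by \eqref{eq:X}, and
\[
s^+(G)\ge\frac{142^2}{270+280+500+625/9}>18 .
\]
If $n=8$ and $X\le12$, then
\[
s^+(G)\ge\frac{(368/3)^2}{202+240+1300/3+5000/81}>16 .
\]

Up to symmetry, the octagon has twelve triangulations. Label its vertices $1,\ldots,8$ in cyclic order, and describe a triangulation by its chords. The five triangulations
\begin{gather*}
\{13,38,48,47,57\},\qquad\{13,14,15,58,68\},\qquad\{14,15,16,24,68\},\\
\{13,14,15,57,58\},\qquad\{13,15,16,35,68\}
\end{gather*}
have $X=8,10,10,12,12$, respectively. The other seven are listed in Table~\ref{tab:eight}, with the coefficients of their characteristic polynomials
\[
\varphi(x)=x^8-13x^6-12x^5+b_4x^4+b_3x^3+b_2x^2+b_1x+b_0 .
\]

\begin{table}[ht]
\centering
\begin{tabular}{c|c|rrrrr|ccc}
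chords & $X$ & $b_4$ & $b_3$ & $b_2$ & $b_1$ & $b_0$ & $x_1$ & $x_2$ & $x_3$\\ \hline
$13,14,15,16,17$ & 20 & 30 & 32 & $-16$ & $-16$ & $0$ & 3.67 & 1.40 & 0.80\\
$13,15,17,35,57$ & 16 & 32 & 36 & $-20$ & $-24$ & $0$ & 3.64 & 1.40 & 0.90\\
$13,14,16,17,46$ & 16 & 32 & 38 & $-17$ & $-30$ & $-8$ & 3.60 & 1.28 & 1.20\\
$13,15,16,17,35$ & 16 & 32 & 38 & $-12$ & $-16$ & $1$ & 3.62 & 1.60 & 0.60\\
$14,15,16,17,24$ & 14 & 33 & 44 & $-4$ & $-18$ & $-4$ & 3.58 & 1.70 & 0.60\\
$14,16,24,46,68$ & 14 & 33 & 42 & $-9$ & $-18$ & $0$ & 3.58 & 1.70 & 0.60\\
$13,14,16,46,68$ & 14 & 33 & 42 & $-12$ & $-28$ & $-8$ & 3.60 & 1.60 & 0.90
\end{tabular}
\caption{The maximal outerplanar graphs on $8$ vertices with $X>12$.}
\label{tab:eight}
\end{table}

In each row, we have $\varphi(x_1)<0$, $\varphi(x_2)>0$ and $\varphi(x_3)<0$. Hence $G$ has an eigenvalue in each of the intervals $(x_1,\infty)$, $(x_2,x_1)$ and $(x_3,x_2)$, and
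\[
s^+(G)>x_1^2+x_2^2+x_3^2>16 .
\]
This completes the proof of Theorem~\ref{thm:t1}.\qed

\section{Outerplanar graphs with maximum \texorpdfstring{$s^-$}{negative square energy}}

\begin{proof}[Proof of Theorem \ref{thm:t2}]
The value of $s^-(K_1\vee P_{n-1})$ follows from Corollary~\ref{cor:fan}. Let $n$ be sufficiently large, and let $G$ be an outerplanar graph with $n$ vertices and $2n-3-r$ edges such that $s^-(G)\ge s^-(K_1\vee P_{n-1})-\frac1{50}$. We show that $G$ is the fan graph. Since $s^-(G)=2n-3-r-\eps(G)$, Corollary~\ref{cor:fan} gives
\begin{equation}\label{eq:assume}
\eps(G)+r\ \le\ 2\sqrt n-2+\frac1{50}+o(1).
\end{equation}
Let $v$ be a vertex of maximum degree $q$, and put $L=n-2-t_v$. Since $t_v\le q-1$, we have $L\ge n-1-q\ge0$. In particular, at most $L$ vertices lie outside $N[v]$.

\medskip
\noindent{\bf Claim 1:} $q\ge n/2$ and $L+2\le n/2$.
\medskip

By Theorem~\ref{thm:t3} and \eqref{eq:assume},
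\[
\frac r4+\tau(q)T(G)\le\eps(G)+r\le2\sqrt n .
\]
Hence $r\le8\sqrt n$, and so $T(G)\ge n-O(\sqrt n)$ by Lemma~\ref{lem:Phi}. It follows that $\tau(q)\le(2+o(1))/\sqrt n$, which means that $q\ge(\frac9{16}-o(1))n$. By Lemma~\ref{lem:Phi} again, $L\le n-1-q+2r\le(\frac7{16}+o(1))n$. This proves Claim 1.

\medskip
\noindent{\bf Claim 2:} With $Q=L+2$, we have
\[
\eps(G)+r\ \ge\ 2\sqrt n-2+\tau(Q)L-\frac{2Q}{\sqrt n}-\frac{28Q}{n}.
\]

Every vertex other than $v$ has at most two neighbors in $N(v)$. Hence $G-v$ has maximum degree at most $Q$. By Lemma~\ref{lem:Phi}, we have $T(G-v)=T(G)-t_v\ge L-2r$. Since $2\tau(Q)\le\frac14$, Lemmas~\ref{lem:main} and~\ref{lem:Phi} give
\begin{equation}\label{eq:rest}
\eps(G-v)+r\ \ge\ \tau(Q)(L-2r)+\frac r4\ \ge\ \tau(Q)L .
\end{equation}

The vertices in $N(v)$ contribute at most $4t_v$ to $w_v$, and the vertices outside $N[v]$ contribute at most $4L$. By Claim 1, it follows that $w_v/q\le4+8Q/n$. Let $\gamma=2t_v/q$. Since $t_v=n-Q$ and $q\le n$, we have
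\[
\gamma\sqrt q\ge2\sqrt n-\frac{2Q}{\sqrt n}\qquad\text{and}\qquad\gamma^2\ge4\left(1-\frac Qn\right)^2\ge4-\frac{8Q}{n}.
\]
By Lemma~\ref{lem:hub},
\[
\eps(G)-\eps(G-v)\ \ge\ \gamma\sqrt q+\frac32\gamma^2-\frac{2w_v}{q}\ \ge\ 2\sqrt n-2-\frac{2Q}{\sqrt n}-\frac{28Q}{n}.
\]
Adding \eqref{eq:rest} proves Claim 2.

\medskip
\noindent{\bf Claim 3:} $L=0$.
\medskip

By Claim 2 and \eqref{eq:assume},
\begin{equation}\label{eq:final}
\tau(Q)L-\frac{2Q}{\sqrt n}-\frac{28Q}{n}\ \le\ \frac1{50}+o(1).
\end{equation}
Suppose that $L\ge1$. If $Q\le3600$, then $\tau(Q)=\frac1{40}$, and the left-hand side of \eqref{eq:final} is at least $\frac1{40}-o(1)$, a contradiction. If $3600<Q\le n/2$, then
\[
\tau(Q)L=\frac{3(Q-2)}{2\sqrt Q}\ge1.5\sqrt Q-0.05\qquad\text{and}\qquad\frac{2Q}{\sqrt n}+\frac{28Q}{n}\le\big(\sqrt2+o(1)\big)\sqrt Q\le1.45\sqrt Q .
\]
Thus the left-hand side of \eqref{eq:final} exceeds $2$, again a contradiction. This proves Claim 3.

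\medskip
By Claim 3, we have $q=n-1$, and $G[N(v)]$ is a disjoint union of paths with $n-2$ edges in total. So it is a single path, and $G=K_1\vee P_{n-1}$.
\end{proof}

Corollary~\ref{cor:c1} follows at once, since $s^+(G)=4n-6-s^-(G)$ for every maximal outerplanar graph $G$.

\section{Future directions}

We have proved Conjecture~\ref{conj:AKMPZ}(ii) for all $n\ge8$ and found the extremal graph for large $n$. We have not tried to determine the smallest order from which Theorem~\ref{thm:t2} holds.

Conjecture~\ref{conj:AKMPZ}(i) and the question of Elphick and Linz remain open. Lemmas~\ref{lem:delete} and~\ref{lem:hub} apply to planar graphs, but two vertices of a planar graph can have many common neighbors. In the double wheel $\overline{K_2}\vee C_{n-2}$, a vertex $v$ of large degree has $w_v=\Theta(n^2)$, and neither lemma gives a useful bound. It seems necessary to delete such vertices together. The double wheel was used in~\cite{AKMPZ} to show that the coefficient $3$ cannot be improved, and we expect that it plays the role of the fan graph.

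\begin{conjecture}
For $n$ sufficiently large, $\overline{K_2}\vee C_{n-2}$ is the unique planar graph on $n$ vertices with maximum $s^-$.
\end{conjecture}

The same obstacle already appears for $K_4$-minor-free graphs, which may be a good intermediate case.

\begin{thebibliography}{99}

\bibitem{Abiad} A. Abiad, L. de Lima, D. N. Desai, K. Guo, L. Hogben and J. Madrid, Positive and negative square energies of graphs, \emph{Electron. J. Linear Algebra} 39 (2023), 307--326.

\bibitem{AHL} S. Akbari, F.-T. Hu and Y.-Y. Liu, Positive and negative square energies of $2$-connected graphs, arXiv:2609.04069, 2026.

\bibitem{AKMP} S. Akbari, H. Kumar, B. Mohar and S. Pragada, A linear lower bound for the square energy of graphs, \emph{Electron. J. Combin.} 32(3) (2025), \#P3.53.

\bibitem{AKMPZ} S. Akbari, H. Kumar, B. Mohar, S. Pragada and S. Zhang, Refinement of a conjecture on positive square energy of graphs, arXiv:2506.07264, 2025.

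\bibitem{AL} T. Ando and M. Lin, Proof of a conjectured lower bound on the chromatic number of a graph, \emph{Linear Algebra Appl.} 485 (2015), 480--484.

\bibitem{CN} N. Chiba and T. Nishizeki, Arboricity and subgraph listing algorithms, \emph{SIAM J. Comput.} 14 (1985), 210--223.

\bibitem{EFGW} C. Elphick, M. Farber, F. Goldberg and P. Wocjan, Conjectured bounds for the sum of squares of positive eigenvalues of a graph, \emph{Discrete Math.} 339 (2016), 2215--2223.

\bibitem{EL} C. Elphick and W. Linz, Symmetry and asymmetry between positive and negative square energies of graphs, \emph{Electron. J. Linear Algebra} 40 (2024); arXiv:2311.11530.

\bibitem{HLW} F.-T. Hu, Y.-Y. Liu and Y. Wang, Extremal graphs for a conjecture on the square energy of graphs, arXiv:2608.17329, 2026.

\bibitem{LLLW} Z. Li, W. Linz, L. Lu and Z. Wang, On the maximum spread of planar and outerplanar graphs, arXiv:2209.13776, 2022.

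\bibitem{LN} H. Lin and B. Ning, A complete solution to the Cvetkovi\'c--Rowlinson conjecture, \emph{J. Graph Theory} 97 (2021), 441--450.

\bibitem{LTZ} Y. Liu, Q. Tang and S. Zhang, The positive and negative square-energy conjecture, arXiv:2607.18031, 2026.

\bibitem{NZ} B. Ning and J. Zeng, A proof of a conjecture on positive and negative square energies of unicyclic graphs, arXiv:2605.24668, 2026.

\bibitem{O} S. O, The minimum spectral radius of maximal outerplanar graphs, arXiv:2609.33333, 2026.

\bibitem{TT} M. Tait and J. Tobin, Three conjectures in extremal spectral graph theory, \emph{J. Combin. Theory Ser. B} 126 (2017), 137--161.

\bibitem{WE} P. Wocjan and C. Elphick, New spectral bounds on the chromatic number encompassing all eigenvalues of the adjacency matrix, \emph{Electron. J. Combin.} 20(3) (2013), \#P39.

\bibitem{Zhang} S. Zhang, Extremal values for the square energies of graphs, arXiv:2409.15504, 2024.

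\end{thebibliography}

\end{document}
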